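\documentclass[aps,pra,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bP}{{\bf P}}
\newcommand{\br}{{\bf r}}
\newcommand{\bbe}{{\bf e}}
\newcommand{\eps}{\varepsilon_0}

\begin{document}

\title{Sharp limits on the superkick effect for probes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized probe colliding with a vortex beam near its axis can recoil with a transverse
momentum $K$ far above that of the beam. The size and rate of this superkick have so far been
computed for probes of a prescribed shape, usually Gaussian. Here we optimize over all probe states,
pure or mixed, within the paraxial quantum-field-theoretical description of the collision.
Near the axis of a vortex of charge $m$, a round Gaussian probe with momentum spread $\Delta$
is restricted to $K<\sqrt m\,\Delta$, and its event rate relative to a pointlike probe is below
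$\exp(-K^2/\Delta^2)$. We prove that neither restriction is fundamental. The sharp bound is
$K\le C_m\Delta$ with $C_m=[m-\frac12\ln m-c_0+o(1)]/j_0$, where $j_0$ is the first zero of $J_0$
and $c_0$ is fixed by the ground state of the two-dimensional logarithmic potential.
For $1\ll K/\Delta\ll m$, the best relative rate falls only as $\Delta^2/K^2$, with a coefficient
that we also determine. Both asymptotic laws are established for Bessel and Laguerre-Gaussian beams
of finite width and are reached by explicit wave packets.
\end{abstract}

\maketitle

\section{Introduction}

A vortex wave carries the phase factor $e^{im\varphi}$ and an orbital angular momentum (OAM) $m$
per particle \cite{Allen}. At distance $b$ from its axis, the phase gradient equals $m/b$.
Inside the dark core, this local momentum exceeds the transverse momenta of the plane waves
which make up the beam. Barnett and Berry \cite{BB} predicted that an atom absorbing a photon there
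recoils accordingly, and named the effect the superkick. They also explained it: the large momenta
are already present in the wave packet of the atom, and the vortex selects among them.

This explanation makes the momentum spread $\Delta$ of the probe the resource on which the effect relies.
Ivanov, Liu, and Zhang \cite{ILZ} examined its role in the quantum-field-theoretical (QFT) framework
by colliding a Bessel beam with a Gaussian probe of size $\sigma=1/\Delta$.
They recovered the kick $m/b$ for small $\sigma$, proposed $\sigma<b/m$ as the condition for
approaching it, and found numerically that the largest kick lags further and further behind
$m/\sigma$ as $m$ grows. Liu and Ivanov \cite{LI} then obtained a closed formula for a
Laguerre-Gaussian (LG) packet colliding with a Gaussian one. The effect has since been proposed
as a signature of high-energy vortex states \cite{Li,SLiu}, extended to pairs of LG packets
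\cite{YI} and to free atoms \cite{Pavlov}, and observed for photons passing through a Gaussian mask
\cite{Cameron}.

In these studies the shape of the probe is fixed in advance. They leave open whether the limits
found belong to the superkick or only to the chosen wave packet. The purpose of this work is to
settle this point. We ask for the largest kick $K$ which \emph{any} probe with spread $\Delta$
can receive, and for the largest rate $w$ at which it can do so, measured relative to
a pointlike probe receiving the same kick. Close to the axis, the answers are as follows:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
 & round Gaussian probe & best probe, $m\to\infty$\\
\hline
largest $K/\Delta$ & $<\sqrt m$ & $[m-\frac12\ln m-c_0+o(1)]/j_0$\\[1mm]
largest $w$ for $1\ll K/\Delta\ll m$ & $<\exp(-K^2/\Delta^2)$ & $[1+o(1)]\,\Delta^2/(c_1K^2)$\\
\hline
\end{tabular}
\end{center}
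Here $j_0\approx2.405$, while $c_0\approx0.06$ and $1/c_1\approx1.9$ are defined in
Eq.~\eqref{constants}. Shaping the probe changes the scaling of the kick from $\sqrt m$ to $m$,
and it turns an exponential loss of rate into a quadratic one.

Section~\ref{sec-general} expresses the kick and the rate for an arbitrary probe.
Section~\ref{sec-axis} treats the vicinity of the axis for every $m$.
Section~\ref{sec-limits} contains the main result, the sharp large-$m$ limits for Bessel and LG beams.
We compare with the literature in Section~\ref{sec-previous} and then conclude.
The longer proofs are given in the Appendices. We set $\hbar=c=1$ and take $m\ge1$.
The symbol $\gamma$ is Euler's constant, and ${\rm K}_\mu$, ${\rm I}_\mu$ are the modified Bessel functions.

\section{Scattering of a vortex beam on an arbitrary probe}\label{sec-general}

\subsection{General considerations}

We describe the collision as in Ref.~\cite{ILZ}. The states are spinless and paraxial, and
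the interaction is treated in lowest order. The invariant amplitude and the density of final states
are taken to be constant over the populated range of the total final momentum $\bP$.
All our statements are made within this model.

The amplitude for a given $\bP$ is the convolution of the two momentum wave functions.
Equivalently, it is the Fourier transform of the product of the coordinate wave functions:
\begin{equation}
{\cal I}(\bP)\propto\int dz\,d^2r\;e^{-i\bP_\perp\br-i(P_z-P_{z0})z}\sqrt{p(z)}\;
u_\pm(\br)\,\psi(\br,z)\,,\qquad dW\propto|{\cal I}|^2\,d^3P\,.\label{amplitude}
\end{equation}
Here $\br=(r,\varphi)$ is the transverse position and $P_{z0}$ is the nominal longitudinal momentum.
The beam $u_\pm$ is a real radial function times $e^{\pm im\varphi}$, with intensity $I(r)=|u_\pm|^2$.
The window $p(z)\ge0$, normalized to unity, delimits the interaction region and may be arbitrary.

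The probe $\psi(\br,z)$ diffracts along $z$, but free propagation preserves its distribution in
transverse momentum $\bk$. Consider therefore the averaged transverse state
$\int dz\,p(z)\,|\psi(z)\rangle\langle\psi(z)|$, averaged once more if the probe is mixed.
It has the same spread as the initial state,
\begin{equation}
\Delta^2=\langle\bk^2\rangle-\langle\bk\rangle^2\,.
\end{equation}
Let $\rho$ and ${\bf j}$ be its probability and momentum densities.
Plancherel's theorem applied to Eq.~\eqref{amplitude} gives, up to a factor independent of the probe shape,
\begin{equation}
W=\int d^2r\,I\rho\,,\qquad
\langle\bP_\perp\rangle_\pm=\frac1W\int d^2r\,I\left(\pm\frac mr\,\rho\,\bbe_\varphi+{\bf j}\right).
\label{W-P}
\end{equation}
The term with ${\bf j}$ reflects the motion of the probe itself and is insensitive to the sign of the vortex.
We define the kick as the OAM-odd part,
$\frac12(\langle\bP_\perp\rangle_+-\langle\bP_\perp\rangle_-)$, and choose the $y$ axis along it:
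\begin{equation}
K=\frac mW\int d^2r\,I\rho\,\frac{\cos\varphi}{r}\,.\label{K}
\end{equation}
For a probe without currents, such as the focused Gaussian of Ref.~\cite{ILZ},
this is the entire mean recoil.

Both $W$ and $K$ depend on $\rho$ alone. Write $\rho=\sum_a|\psi_a|^2$, with the mean momentum
removed from the $\psi_a$ by a common phase factor. The Cauchy-Schwarz inequality gives
$|\nabla\rho|^2\le4\rho\sum_a|\nabla\psi_a|^2$, and hence the known bound \cite{HO}
\begin{equation}
\int d^2r\,|\nabla\sqrt\rho|^2\le\Delta^2\,.\label{HO}
\end{equation}
The real pure state $\psi=\sqrt\rho$ thus has the same kick and rate, with no larger spread.
It suffices to optimize over such states.

Every bound obtained in this way holds for any window $p(z)$, with diffraction of the probe included.
To \emph{reach} a bound, we use the impulse limit in which $p(z)$ shrinks to a point,
as is also done for the Gaussian probe in Refs.~\cite{ILZ,LI}.

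\subsection{The setting}

We consider three intensity profiles:
\begin{equation}
\mbox{Bessel: }J_m^2(\varkappa r)\,,\qquad
\mbox{LG: }r^{2m}e^{-\varkappa^2r^2/m}\,,\qquad
\mbox{near-axis: }r^{2m}\,.\label{beams}
\end{equation}
The LG beam is taken at its waist, and its own diffraction across the window is neglected.
The near-axis profile is the common limit $\varkappa\to0$ of the other two.
The first intensity maximum lies at a radius $r_1\ge m/\varkappa$, and the superkick regime is $K>\varkappa$.

Let $q$ be the probability of finding the probe at $r<r_1$; for the near-axis profile $q=1$.
At finite $\varkappa$, one can lower $\Delta^2$ artificially by moving part of the probe
into a broad packet which misses the beam. The meaningful measure of the spread is therefore $\Delta^2/q$.

A pointlike probe receives the kick $K$ at the radius $R=m/K$. We define the relative rate as
\begin{equation}
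w=W/I(R)\,.
\end{equation}
In units where $R=1$ and $I(1)=1$, it is convenient to introduce
\begin{equation}
T[\psi]=\int d^2r\,|\nabla\psi|^2\,,\qquad W[\psi]=\int d^2r\,I\psi^2\,,\qquad
V[\psi]=\int d^2r\,I\left(1-\frac{\cos\varphi}r\right)\psi^2\,.\label{forms}
\end{equation}
By Eq.~\eqref{K}, the kick is at least $K$ if and only if $V[\psi]\le0$.

\section{The superkick near the axis}\label{sec-axis}

\subsection{The Gaussian benchmark}

Throughout this section $I=r^{2m}$. For a probe centered at $\bb=b\,\bbe_x$, differentiating $W$
with respect to $b$ and comparing with Eq.~\eqref{K} gives
\begin{equation}
K=\frac12\,\frac{\partial\ln W}{\partial b}\,.\label{logder}
\end{equation}
The round Gaussian $\psi\propto\exp[-(\br-\bb)^2/2\sigma^2]$ has $\Delta=1/\sigma$ and
$W=m!\,\sigma^{2m}L_m(-b^2/\sigma^2)$, with $L_m$ the Laguerre polynomial.
This is the near-axis form of the result of Ref.~\cite{LI}.
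In Appendix~\ref{app-examples} we deduce that, for all $m$, $b$, and $\sigma$,
\begin{equation}
K<\sqrt m\,\Delta\,,\qquad w<\exp(-K^2/\Delta^2)\,.\label{gauss}
\end{equation}

\subsection{Beyond the Gaussian: a first example}

The intensity grows so steeply that scattering occurs mostly in the outer tail of the Gaussian,
where the local momentum is smaller. This suggests removing the tail. Take the parabolic cap
\begin{equation}
\psi\propto\max\left\{0,\;1-(\br-\bb)^2/r_c^2\right\}\,,\qquad b=r_c/\sqrt{2m}\,,\qquad\Delta=\sqrt6/r_c\,.
\end{equation}
As shown in Appendix~\ref{app-examples}, it receives the kick
\begin{equation}
K\ge\frac{m-\sqrt{2m}}{\sqrt6}\,\Delta\,.\label{cap}
\end{equation}
This exceeds the Gaussian bound for every $m\ge15$. At $m=50$, the cap gives $K>16\,\Delta$,
whereas a round Gaussian stays below $7.1\,\Delta$.

No probe can do better than linear growth. H\"older's inequality and the uncertainty relation
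$\langle r^2\rangle\Delta^2\ge1$ give
\begin{equation}
K\le m\,\frac{\langle r^{2m-1}\rangle}{\langle r^{2m}\rangle}\le\frac m{\langle r^2\rangle^{1/2}}\le m\Delta\,.
\end{equation}

\subsection{The best probe}

To find the exact limit, we impose $V\le0$ with a Lagrange multiplier. Let $E_m(\lambda)$ be the
lowest eigenvalue of
\begin{equation}
H_\lambda=-\nabla^2+\lambda\,r^{2m-1}(r-\cos\varphi)\,,\qquad\lambda>0\,.\label{H}
\end{equation}
The potential is confining, so this eigenvalue is simple and smooth in $\lambda$.
Since the potential is at least $\lambda(r^{2m}/2-{\rm const})$, scaling shows that
$E_m(\lambda)>0$ for small $\lambda$. Broad trial functions show that $E_m\to0$ as $\lambda\to0$.
Finally, $E_m\to-\infty$ as $\lambda\to\infty$, because the potential is negative for $r<\cos\varphi$.
Hence $E_m$ has a positive maximum at some $\lambda_*$.

A normalized probe with $V\le0$ obeys $T\ge T+\lambda_*V\ge E_m(\lambda_*)$.
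The ground state of $H_{\lambda_*}$ has $V=E_m'(\lambda_*)=0$ by the Hellmann-Feynman theorem.
It therefore gives equality, and it is the only real state which does.
Restoring the units, we obtain the sharp bound
\begin{equation}
K\le C_m\Delta\,,\qquad C_m=\frac m{\sqrt{\max_\lambda E_m(\lambda)}}\,,\qquad
\frac{m-\sqrt{2m}}{\sqrt6}\le C_m\le m\,.\label{Cm}
\end{equation}

For $m=1$, the Hamiltonian is a displaced oscillator with $E_1=2\sqrt\lambda-\lambda/4$.
Thus $C_1=1/2$, and the best probe is the Gaussian with $b=\sigma$.
For $m\ge2$, the best probe is never a Gaussian, since its $\nabla^2\psi/\psi$ is a polynomial
of degree $2m$.

\subsection{The price in event rate}

The remaining results rest on one inequality. Let $\eps$ be the lowest eigenvalue of
$-\nabla^2+\ln s$ on the plane, $s$ being the radial coordinate, and define
\begin{equation}
c_0=\eps+\gamma-\tfrac32\ln2\,,\qquad c_1=\tfrac12\,e^{2\eps-1}\,.\label{constants}
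\end{equation}
This eigenvalue problem is well studied \cite{Atabek}, with $\eps\approx0.53$.
We use the numerical value only for orientation.

Apply $-\nabla^2+\ln s\ge\eps$ to a radial function $f(t)$, with $s=e^{t+B+\eps}$.
For every real $B$, the result is
\begin{equation}
\int_{-\infty}^\infty dt\,e^{2t}(t+B)f^2\ \ge\ -e^{-2B-2\eps}\int_{-\infty}^\infty dt\,f'^2\,.\label{log}
\end{equation}
The ground state gives equality. Because a point has zero capacity in two dimensions,
all these integrals can be approximated with smooth $f$ of compact support.
The choice $B=-1/2$ yields
\begin{equation}
\int dt\,f'^2\ \ge\ c_1\int dt\,e^{2t}f^2-2c_1\int dt\,t\,e^{2t}f^2\,.\label{log2}
\end{equation}
For the ground state, the virial theorem gives $\langle\ln s\rangle=\eps-1/2$,
so the last integral in Eq.~\eqref{log2} vanishes.

Now take a probe with $V\le0$, and put $n=m+1/2$, $t=n\ln r$, and $f=\psi$.
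Since $n(r-\cos\varphi)\ge t$, we have $\int d\varphi\,dt\,t\,e^{2t}f^2\le n^2V\le0$.
Integrating Eq.~\eqref{log2} over $\varphi$, we find
\begin{equation}
T\ge n\int d\varphi\,dt\,f'^2\ge c_1n^2\langle r^{2m-1}\rangle\ge c_1n^2\,W\,,
\end{equation}
where the last step uses $V\le0$ again. Thus, for every $m$ and every probe,
\begin{equation}
w\le\frac1{c_1}\,\frac{\Delta^2}{K^2}\,.\label{rate}
\end{equation}
This allows far larger rates than Eq.~\eqref{gauss}. We show next that they can be reached.

\section{The ultimate limits of the superkick}\label{sec-limits}

\subsection{The main result}

We return to the three beams of Eq.~\eqref{beams}. Their steepness at $R=m/K$ is measured by
\begin{equation}
\nu=\frac{R\,I'(R)}{2I(R)}=
\begin{cases}
m\sqrt{1-\varkappa^2/K^2}+O(1)&\mbox{(Bessel)},\\
m\,(1-\varkappa^2/K^2)&\mbox{(LG)},\\
m&\mbox{(near-axis)},
\end{cases}\label{nu}
\end{equation}
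see Appendix~\ref{app-beams}. Let ${\cal D}(K,w)$ be the infimum of $\Delta^2/q$ over all probes,
pure or mixed, whose kick is at least $K$ and whose rate is at least $w\,I(m/K)$.

\emph{Fix $0<\theta<1$. As $m\to\infty$, uniformly in $K\ge\varkappa/\theta$,}
\begin{equation}
{\cal D}(K,0)=\frac{j_0^2K^2}{m^2}\left[1+\frac{\ln\nu+2c_0+o(1)}{\nu}\right].\label{main1}
\end{equation}
\emph{Moreover, uniformly in $w\ge0$,}
\begin{equation}
{\cal D}(K,w)\ge[1-o(1)]\,\frac{K^2}{m^2}\left(j_0^2+c_1\nu^2w\right),\label{main2}
\end{equation}
\emph{with asymptotic equality whenever $w\to0$. Both limits are reached by real pure states
supported inside the first bright ring.}

For the near-axis profile, Eq.~\eqref{main1} determines the constant in Eq.~\eqref{Cm}:
\begin{equation}
C_m=\frac1{j_0}\left[m-\frac12\ln m-c_0+o(1)\right].\label{Cm-asym}
\end{equation}
Equation~\eqref{main2} shows that the coefficient in Eq.~\eqref{rate} cannot be improved,
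and that this bound is approached throughout the range $1\ll K/\Delta\ll m$.

\subsection{Why no probe can do better}

We again use the units $R=I(R)=1$. Let $\beta=0$ or $\beta=1/2$, and fix $0<g<e^{2\eps-2\beta}$.
In Appendix~\ref{app-lower} we prove that every real $\psi$ satisfies
\begin{equation}
T[\psi]+g\nu^3V[\psi]-g\beta\nu^2W[\psi]\ \ge\
j_0^2\left[1+\frac{\ln(g\nu/8)+2\gamma-o(1)}\nu\right]\int_{r<r_1}d^2r\,\psi^2\,,\label{master}
\end{equation}
where $o(1)$ does not depend on $\psi$.
For a probe with $V\le0$, the second term can be dropped.
Taking $\beta=0$ and then $g\uparrow e^{2\eps}$ gives the lower bound in Eq.~\eqref{main1}.
Taking $\beta=1/2$ and then $g\uparrow e^{2\eps-1}$, and using $q\le1$, gives Eq.~\eqref{main2}.

The inequality has a simple meaning. The term $g\nu^3V$ acts as a steep wall,
which confines the probe to a disk of radius slightly below $R$.
The disk supplies $j_0^2$, and the inward shift of the wall supplies the logarithm.
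Near the point $r=R$, $\varphi=0$, the wall has a shallow pocket.
By Eq.~\eqref{log}, the pocket does not bind as long as $g$ stays below the stated threshold.

\subsection{Reaching the limits}

The probes constructed in Appendix~\ref{app-upper} have two parts.
The \emph{body} is a slightly deformed $J_0(j_0r/R)$ which fills the disk and is almost coaxial with the beam.
It stops a distance of order $R\ln\nu/\nu$ short of the rim and therefore hardly scatters.
The \emph{patch} is a small piece of the wave function in the pocket, of radial width $R/\nu$.
It carries little probability but produces nearly all the events, and the local momentum there is $K$.

The body keeps the momentum spread as low as $j_0K/m$. The patch adds $c_1(\nu K/m)^2\,w$ to $\Delta^2$,
a cost proportional to the rate it delivers. A Gaussian has a single width and cannot separate these two roles.

\section{Relation with previous works}\label{sec-previous}

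The criterion $\sigma<b/m$ of Ref.~\cite{ILZ} amounts to $\Delta>K$.
Equations~\eqref{rate} and \eqref{main2} give it a meaning independent of the shape:
a spread of order $K$ is necessary for a rate comparable to that of a pointlike probe.
The kick itself requires only $\Delta\simeq j_0K/m$.
The growing shortfall of the maximal kick seen numerically in Ref.~\cite{ILZ} is consistent with
the first bound of Eq.~\eqref{gauss}, and Eq.~\eqref{Cm-asym} shows that it is
a property of the Gaussian shape. At large $m$, the best probe exceeds every round Gaussian
of the same spread by at least a factor $[1-o(1)]\sqrt m/j_0$.

In the experiment of Ref.~\cite{Cameron}, the transmission amplitude of a mask plays the role of $\psi$,
so Eq.~\eqref{Cm} applies to masks as well. In the near-axis regime, their Gaussian shape is optimal
for the charge $m=1$ used there, but not for any higher charge.

Optimization has been considered in neighboring problems. Susa, Shikano, and Hosoya \cite{Susa}
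optimized the pointer wave function in weak-value amplification, and Katzav and Schwartz \cite{Katzav}
optimized the yield of superoscillating signals. We are not aware of an earlier bound on the superkick
which holds for all probes. Several of our tools are standard. Equation~\eqref{HO} is due to
Ref.~\cite{HO}, Eq.~\eqref{log} belongs to the family of logarithmic uncertainty relations \cite{Beckner},
and the replacement of a steep potential by its scattering length follows an idea used
for the dilute Bose gas \cite{Dyson,LY}.

\section{Conclusions and outlook}

We have determined the limits of the superkick without assuming a shape for the probe.
Near the axis, the largest kick at given momentum spread is fixed for every $m$ by the ground state
of the oscillator \eqref{H}. At large $m$ it grows as $m\Delta/j_0$, and
Eqs.~\eqref{main1} and \eqref{main2} give the corrections and the trade-off with the event rate
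for Bessel and LG beams.

These results do not make the effect easy to observe. Shaping improves the relative rate $w$,
but the reference intensity $I(m/K)$ inside the dark core remains very small at large $m$.
The optimal probes also have sharp edges, and we have shown that they reach the bounds only
in the impulse limit. How short the interaction must be, before diffraction carries their tails
into the bright region, remains to be worked out. Other open questions are the exact trade-off
at $w$ of order one, the size of the remainder in Eq.~\eqref{Cm-asym}, and the effects of spin
and of resonant amplitudes.

\appendix

\section{Gaussian and parabolic probes}\label{app-examples}

Let the probe be rotationally symmetric about $\bb$, and let $s=|\br-\bb|$.
Expanding $(b+se^{i\phi})^m$ and averaging its squared modulus over $\phi$, we get
\begin{equation}
W=\sum_{l=0}^mW_l\,,\qquad W_l=\binom ml^2b^{2l}\,\langle s^{2(m-l)}\rangle\,.
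\end{equation}
In this Appendix, a bar denotes the average over $l$ with weights $W_l/W$.
Equation~\eqref{logder} gives $K=\bar l/b$, and one more differentiation gives
$\overline{l^2}-\bar l^{\,2}=\frac b2\,\partial_b\bar l$.

\subsection{The Gaussian}

Set $\sigma=1$, so that $\langle s^{2k}\rangle=k!$. Then $(l+1)^2W_{l+1}=b^2(m-l)W_l$,
and summation gives $\overline{l^2}=b^2(m-\bar l)$. With a prime denoting $\partial_b$, it follows that
\begin{equation}
D\equiv m-Kb-K^2=\frac{\overline{l^2}-\bar l^{\,2}}{b^2}>0\,,\qquad K'=2D-\frac Kb\,.\label{riccati}
\end{equation}
In particular $K^2<m$ and $b<m/K$. This proves the first bound in Eq.~\eqref{gauss}.

For the second, put $h=K^2/(m+K^2)$ and $G=K'+h$. As $b\to0$, we have $K\simeq mb$ and $G\to m$.
Suppose that $G$ has a first zero. There $K'=-h$ and $2D=K/b-h$.
Differentiating Eq.~\eqref{riccati} and using $K(b+2K)=m+K^2-D$, we find at that point
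\begin{equation}
K''=\frac{h^2}K+\frac K{b^2}\,,\qquad h'=-\frac{2m}{m+K^2}\,\frac{h^2}K\,.
\end{equation}
Since $K/b^2>K^3/m^2>h^2/K$, this gives $G'>0$, which is impossible at a first zero. Hence $G>0$ for all $b$.
The function $\ln w+K^2=\ln W+2m\ln(K/m)+K^2$ has the derivative $2(m+K^2)G/K>0$
and tends to zero as $b\to\infty$. It is therefore negative.

\subsection{The parabolic cap}

Set $r_c=1$, so that $\langle s^{2k}\rangle=6\,k!/(k+3)!$. Then
$(l+1)^2W_{l+1}=b^2(m-l)(m-l+3)W_l$, which gives $\overline{l^2}\ge b^2(m-\bar l)^2$.
The ratio $y_l=(l+1)W_{l+1}/W_l$ decreases with $l$, so its covariance with $l$ is nonpositive.
Because $\bar y=\bar l$ and $\overline{l\,y}=\overline{l(l-1)}$, this means
$\overline{l^2}\le\bar l^{\,2}+\bar l\le(\bar l+1/2)^2$.
Combining the two estimates gives $\bar l+1/2\ge b(m-\bar l)$. At $b=(2m)^{-1/2}$, we conclude that
\begin{equation}
K\ge m\,\frac{1-b}{1+b}\ge m-\sqrt{2m}\,,
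\end{equation}
which is Eq.~\eqref{cap}.

\section{Properties of the beam profiles}\label{app-beams}

From here on we use the units $R=I(R)=1$, in which $\varkappa\le\theta m$ and $r_1\ge1/\theta$.
The letters $C$ and $c$ denote positive constants independent of $m$, $K$, and the function being
estimated. They may depend on $\theta$ and on other quantities declared fixed, and $m$ is assumed to be large.

Let $\nu(r)=rI'/2I$, so that $\nu=\nu(1)$. For all three beams,
\begin{equation}
\nu(r)>0\ \mbox{ and }\ \nu'(r)\le0\quad(r<r_1)\,,\qquad
|r\nu'(r)|\le Cm\quad(r\le\theta^{-1/2})\,,\qquad\nu\ge cm\,.\label{props}
\end{equation}
For the LG and near-axis profiles, this follows from $\nu(r)=m-\varkappa^2r^2/m$.

For the Bessel beam, put $x=\varkappa r$. We use three classical facts \cite{Watson}:
the product formula for $J_m$, the inequalities $j_{m,1}>j'_{m,1}>m$ for the first zeros of $J_m$ and $J_m'$,
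and the sum $\sum_kj_{m,k}^{-2}=1/[4(m+1)]$. They give
\begin{equation}
\nu(r)=m-2\sum_k\frac{x^2}{j_{m,k}^2-x^2}\,,\qquad
0\le-r\nu'(r)=4\sum_k\frac{x^2j_{m,k}^2}{(j_{m,k}^2-x^2)^2}\le\frac m{(1-\theta)^2}\,,
\end{equation}
where the last bound holds for $x\le\sqrt\theta\,m$.
Bessel's equation reads $\nu(r)^2=m^2-x^2-r\nu'(r)$. This proves Eqs.~\eqref{nu} and \eqref{props}.

Put $L=3\ln\nu$. Integrating Eq.~\eqref{props}, we see that $I$ increases for $r<r_1$ and that
\begin{equation}
I(r)\le r^{2\nu}\quad(r\le1)\,,\qquad
r\,I(r)=e^{2t}\left[1+O(L^2/\nu)\right]\quad(r=e^{t/\nu},\ |t|\le L)\,.\label{profile}
\end{equation}

\section{Proof of the lower bound}\label{app-lower}

The left side of Eq.~\eqref{master} is the quadratic form of $-\nabla^2+U$, where
\begin{equation}
U=g\nu^3\,I(r)\left(1-\frac\beta\nu-\frac{\cos\varphi}r\right).
\end{equation}
We divide the plane at the radii $r_\pm=e^{\pm L/\nu}$. In this Appendix and the next,
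a bar denotes the average over $\varphi$.

\subsection{The outer region}

For $r>r_+$, the bracket in $U$ is at least $1/\nu$. Hence $U\ge0$ there, and
$U\ge g\nu^2\ge2j_0^2$ for $r_+<r<r_1$.
This region contributes at least $2j_0^2\int_{r_+<r<r_1}\psi^2$.

\subsection{The boundary layer}

For $r_-<r<r_+$, put $t=\nu\ln r$, $f(t)=\psi(r,\varphi)$, and $A=\nu(1-\cos\varphi)$.
We drop the angular kinetic energy and use $\nu(r-\cos\varphi)\ge t+A$ together with Eq.~\eqref{profile}.
The layer then contributes at least $2j_0^2\int_{r_-<r<r_+}\psi^2+\nu\int d\varphi\,Q_\varphi$, where
\begin{equation}
Q_\varphi=\int_{-L}^Ldt\left\{f'^2+g\,e^{2t}\left[t-\beta+(1-\eta)A-\eta\right]f^2-\frac C{\nu^2}f^2\right\},
\qquad\eta=\frac{CL^3}\nu\,.
\end{equation}
Let $N_1=\int_{-L}^Lf'^2dt$ and $N_0=\int_{-L}^Le^{2t}f^2dt$.
From $f(t)^2\le2\int_0^1f^2+4LN_1$ we get $\int_{-L}^Lf^2\le CL^2(N_1+N_0)$.

Next we adapt Eq.~\eqref{log} to the finite interval, for $-1\le B\le\ln\nu$.
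Extend $f$ by a constant to $t<-L$, multiply it by $\zeta=\cos[\pi(t-L+1)/2]$ on $[L-1,L]$,
and set it to zero for $t>L$. These changes can only lower $\int e^{2t}(t+B)f^2$.
By partial integration, they raise $\int f'^2$ by at most
$-\int_{L-1}^L\zeta\zeta''f^2\le Ce^{-2L}N_0$. Therefore
\begin{equation}
\int_{-L}^Ldt\,e^{2t}(t+B)f^2\ge-e^{-2B-2\eps}\left(N_1+Ce^{-2L}N_0\right),
\end{equation}
and, after absorbing the smaller errors into $\eta$,
\begin{equation}
Q_\varphi\ge\left[1-g\,e^{-2B-2\eps}-\frac{CL^2}{\nu^2}\right]N_1
+g\left[(1-\eta)A-\beta-B-2\eta\right]N_0\,.\label{Q}
\end{equation}

We use two values of $B$. First, choose $0<\delta\le1/2$ so that $g\,e^{2\beta+2\delta-2\eps}<1$,
which is possible by the assumption on $g$. With $B=-\beta-\delta$, Eq.~\eqref{Q} gives
\begin{equation}
Q_\varphi\ge c\,(N_1+N_0)\qquad\mbox{for all }\varphi\,.\label{Q1}
\end{equation}
Second, for angles with $A\ge\sqrt\nu$, take $B=\ln\nu$. Uniformly in these angles,
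\begin{equation}
Q_\varphi\ge\left(1-CL^2/\nu^2\right)(N_1+\mu^2N_0)\,,\qquad\mu^2=gA\,[1-o(1)]\,.\label{Q2}
\end{equation}

At fixed $f(-L)$, the form $N_1+\mu^2N_0$ is minimized by a multiple of
${\rm K}_0(\mu e^t)+h\,{\rm I}_0(\mu e^t)$. The free right end fixes
$h={\rm K}_1(\mu e^L)/{\rm I}_1(\mu e^L)$, which is $O(e^{-\nu^3})$ for $\mu\ge1$.
The minimum equals $-f(-L)f'(-L)$. For small $z$, we have
${\rm K}_0(z)=-\ln(z/2)-\gamma+O(z^2\ln z)$ and $z{\rm K}_1(z)=1+O(z^2\ln z)$. Hence
\begin{equation}
N_1+\mu^2N_0\ge\frac{f(-L)^2}{L-\ln(\mu/2)-\gamma+o(1)}\,,\qquad1\le\mu\le C\sqrt\nu\,.
\end{equation}
Together with Eqs.~\eqref{Q1} and \eqref{Q2}, this gives $Q_\varphi\ge f(-L)^2/d(\varphi)$,
where $0<d\le CL$ for all angles and $d=L-\frac12\ln(gA/4)-\gamma+o(1)$ for $A\ge\sqrt\nu$.
The remaining angles form a set of measure $O(\nu^{-1/4})$, so they affect the average only by $o(1)$.
Since $\overline{\ln(1-\cos\varphi)}=-\ln2$, we obtain
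\begin{equation}
\bar d=L-\tfrac12\ln(g\nu/8)-\gamma+o(1)\,.\label{dbar}
\end{equation}

\subsection{The inner disk}

For $r<r_-$, Eq.~\eqref{profile} gives $U\ge-g\nu^3r^{2\nu-1}\ge-2g\nu^{-3}$, which is negligible.
We are left with the kinetic energy of the disk and the boundary term
$\int d\varphi\,(\nu/d)\,\psi(r_-,\varphi)^2$ inherited from the layer.

We claim that on the unit disk, for any bounded $\alpha(\varphi)\ge6$,
\begin{equation}
\|\nabla\psi\|^2+\oint\alpha\,\psi^2\,d\varphi\ \ge\
j_0^2\left[1-2\,\overline{(\alpha-5)^{-1}}\,\right]\|\psi\|^2\,.\label{robin}
\end{equation}
Let $\chi=J_0(j_0r)/[\sqrt\pi J_1(j_0)]$ be the normalized Dirichlet ground state.
Write $\psi=a\chi+v$ with $v\perp\chi$, so that $v=\psi$ on the boundary.
Split $v=v_0+v_h$, where $v_h$ is the harmonic function with the boundary values of $v$.
Then $\|\nabla v_0\|\le\|\nabla v\|$, and a Fourier expansion gives $\|v_h\|^2\le\frac12\oint v^2$.
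The second Dirichlet eigenvalue is $j_1^2$, with $j_1\approx3.832$ the first positive zero of $J_1$.
Projecting $v=v_0+v_h$ orthogonally to $\chi$, we get $\|v\|\le\|\nabla v\|/j_1+\|v_h\|$.
By the Cauchy-Schwarz inequality,
\begin{equation}
j_0^2\|v\|^2\le\|\nabla v\|^2+\frac{j_0^2j_1^2}{j_1^2-j_0^2}\,\|v_h\|^2\le\|\nabla v\|^2+5\oint v^2\,.
\end{equation}
Green's formula, with $\partial_r\chi=-j_0/\sqrt\pi$ on the boundary, now gives
\begin{equation}
\|\nabla\psi\|^2-j_0^2\|\psi\|^2+\oint\alpha\psi^2
\ge\oint\left[(\alpha-5)\,v^2-\frac{2aj_0}{\sqrt\pi}\,v\right]
\ge-\frac{a^2j_0^2}\pi\oint\frac{d\varphi}{\alpha-5}\,.
\end{equation}
Since $a^2\le\|\psi\|^2$, this proves Eq.~\eqref{robin}.

Rescale the disk $r<r_-$ to unit radius and take $\alpha=\nu/d$. Its contribution is at least
$\int_{r<r_-}\psi^2$ times
\begin{equation}
j_0^2\,e^{2L/\nu}\left[1-\frac{2\bar d}\nu-O\!\left(\frac{L^2}{\nu^2}\right)\right]
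=j_0^2\left[1+\frac{\ln(g\nu/8)+2\gamma+o(1)}\nu\right],
\end{equation}
where we used Eq.~\eqref{dbar}. This factor is below $2j_0^2$.
Adding the three regions proves Eq.~\eqref{master}.

\section{Construction of the optimal probes}\label{app-upper}

\subsection{The body}

Fix $g>0$ and $\epsilon>0$. Put $\lambda=g\nu^3$, $n=\nu+1/2$, and $a(\varphi)=1+\epsilon-\cos\varphi$.
For $\psi$ supported in $r\le1$, Eq.~\eqref{profile} gives
\begin{equation}
V[\psi]\le V_+[\psi]\equiv\int d^2r\,a(\varphi)\,r^{2n-2}\,\psi^2\,.
\end{equation}

We first build a radial profile. The function $k(s)={\rm K}_0(2e^{-\gamma}s^n)/n$ solves
$\nabla^2k=\Lambda s^{2n-2}k$ with $\Lambda=4e^{-2\gamma}n^2$.
Let $s_0=e^{-L/n}$ and $s_1=\nu^{1/(4n)}$, and define
\begin{equation}
F(s)=\begin{cases}
J_0(j_0s)\,,&s\le s_0\,,\\
h\,[k(s)-k(s_1)]\,,&s_0\le s\le s_1\,,\\
0\,,&s\ge s_1\,,
\end{cases}
\end{equation}
with $h$ fixed by continuity. The subtracted constant $k(s_1)$ is $O(e^{-\nu^{1/4}})$.
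Write $h_0=j_0J_1(j_0)$. Up to relative errors $O(L/n)$, we have
\begin{equation}
k(s_0)=\frac Ln\,,\quad s_0k'(s_0)=-1\,,\quad F(s_0)=\frac{h_0L}n\,,\quad s_0F'(s_0-0)=-h_0\,,\quad h=h_0\,.
\end{equation}
Partial integration gives
\begin{align}
\int_0^{s_0}F'^2\,s\,ds&=j_0^2\int_0^{s_0}F^2\,s\,ds+s_0F(s_0)F'(s_0-0)\,,\\
\int_{s_0}^{s_1}\left(F'^2+\Lambda s^{2n-2}F^2\right)s\,ds
&\le h^2\int_{s_0}^\infty\left(k'^2+\Lambda s^{2n-2}k^2\right)s\,ds=-h^2s_0k(s_0)k'(s_0)\,.
\end{align}
The two boundary terms cancel up to $O(L^2/n^2)$, and $\Lambda s^{2n-2}=O(\nu^{-4})$ for $s<s_0$. Hence
\begin{equation}
\int\left(F'^2+\Lambda s^{2n-2}F^2\right)s\,ds\le\left[j_0^2+O(L^2/\nu^2)\right]\int F^2\,s\,ds\,.\label{radial}
\end{equation}
Since $\int_0^\infty z\,{\rm K}_0^2(z)\,dz$ is finite, the potential term alone is $O(1/\nu)$.

Now define $S(\varphi)$ by $\lambda\,a(\varphi)S^{2n}=\Lambda$, and let the body be
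$\psi_1\propto F(r/S(\varphi))$. We change variables to $s=r/S$.
The radial kinetic energy plus $\lambda V_+$ becomes $2\pi$ times the left side of Eq.~\eqref{radial}.
The angular kinetic energy is $O(\nu^{-2})$, because $S'/S=O(1/\nu)$.
The squared norm is $2\pi\overline{S^2}\int F^2s\,ds$, and $\overline{S^2}\ge\exp(2\,\overline{\ln S})$.
It follows that
\begin{equation}
T[\psi_1]+\lambda V_+[\psi_1]\le E_+\|\psi_1\|^2\,,\qquad
E_+=j_0^2\left[1+\frac{\ln(g\nu/4)+\overline{\ln a}+2\gamma+o(1)}\nu\right],\label{body}
\end{equation}
and that $V_+[\psi_1]=O(\nu^{-4})\,\|\psi_1\|^2$.
On the support of $\psi_1$, we have $r^n\le(s_1S)^n=O(\nu^{-1/4})$.
Thus the body lies inside the unit disk, in a region where $\nu\ln r\to-\infty$.

\subsection{The patch}

Fix nonzero smooth real functions $f$ and $\xi$ of compact support, and let
$\psi_2\propto f(\nu\ln r)\,\xi(\nu^{3/4}\varphi)$.
For large $m$, its support lies inside the first ring and is disjoint from that of $\psi_1$.
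On this support $\nu(1-\cos\varphi)=O(\nu^{-1/2})$, and the angular kinetic energy is smaller than
the radial one by a factor $O(\nu^{-1/2})$. Up to a common positive factor, Eq.~\eqref{profile} gives
\begin{equation}
\begin{aligned}
\|\psi_2\|^2&=\int f^2dt+o(1)\,,&\qquad T[\psi_2]&=\nu^2\left[\int f'^2dt+o(1)\right],\\
W[\psi_2]&=\int e^{2t}f^2dt+o(1)\,,&V[\psi_2]&=\frac1\nu\left[\int t\,e^{2t}f^2dt+o(1)\right].
\end{aligned}\label{patch}
\end{equation}
We take $\psi=\psi_1+\psi_2$. Since the supports are disjoint, all the quadratic forms add.

\subsection{Reaching the limit \eqref{main1}}

Take $g>e^{2\eps}$. Because Eq.~\eqref{log} is sharp at $B=0$, we can choose $f$ with
$\int f'^2+g\int t\,e^{2t}f^2<0$. Then $T[\psi_2]+\lambda V[\psi_2]<0$ for large $m$.
Normalize the patch so that $V[\psi_2]=-V_+[\psi_1]$. This ensures $V[\psi]\le0$, and
\begin{equation}
T[\psi]\le T[\psi_1]-\lambda V[\psi_2]=T[\psi_1]+\lambda V_+[\psi_1]\le E_+\|\psi\|^2\,.
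\end{equation}
Let $m\to\infty$, and then let $g\downarrow e^{2\eps}$ and $\epsilon\to0$.
Since $\overline{\ln a}\to-\ln2$, Eq.~\eqref{body} gives the upper bound in Eq.~\eqref{main1}.

\subsection{Reaching the limit \eqref{main2}}

Take $g=\epsilon=1$ and fix $\delta>0$. Start from the function which saturates Eq.~\eqref{log2},
shift it slightly toward negative $t$, and approximate it by a function of compact support.
This gives $f$ with
\begin{equation}
\int t\,e^{2t}f^2dt<0\,,\qquad\int f'^2dt\le(c_1+\delta)\int e^{2t}f^2dt\,.
\end{equation}
Given $w\to0$, normalize the patch so that $W[\psi_2]=w_*\equiv\max(w,\nu^{-5/2})$.
By Eq.~\eqref{patch}, $\|\psi_2\|^2=O(w_*)\to0$, so we can normalize the body to make $\|\psi\|=1$.
The negative term $V[\psi_2]\le-c\,\nu^{-7/2}$ outweighs $V_+[\psi_1]=O(\nu^{-4})$.
Therefore $V[\psi]\le0$, $W[\psi]\ge w$, and
\begin{equation}
T[\psi]\le j_0^2+o(1)+[c_1+\delta+o(1)]\,\nu^2w_*\,.
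\end{equation}
Since $\nu^2w_*=\nu^2w+o(1)$ and $\delta$ is arbitrary, Eq.~\eqref{main2} holds with asymptotic equality.

\end{document}
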